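\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\II}{\mathbb{I}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Ball}{B^s_{p,q}(A)}
\newcommand{\hf}{\hat f_n}

\title{Functional deconvolution in a periodic setting:\\
A short proof of the minimax bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the minimax lower and upper bounds of Pensky and
Sapatinas (2009) for the $L^2$-risk in functional deconvolution. It covers
the same estimator and Besov balls, regular-smooth and super-smooth
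convolutions, and the continuous and discrete models. All the lower bounds
follow from one prior and the Cauchy--Schwarz inequality. The upper bounds
follow from a pathwise inequality for one block and the summation of
geometric series. No testing lemma, fourth-moment calculation or
concentration theorem for Gaussian processes is needed.

The same prior shows that the extra logarithmic factor in the upper bound at
the boundary between the dense and sparse cases is unavoidable. We also
account for the aliasing that the Fourier form of the discrete model leaves
out.
\end{abstract}

\section{Introduction}\label{sec:intro}

We revisit the problem of recovering a real $1$-periodic function $f$ from
the noisy convolutions
\begin{equation}\label{cont}
y(u,t)=\int_T f(x)g(u,t-x)\,dx+\frac{1}{\sqrt n}\,z(u,t),
\qquad u\in U=[a,b],\ t\in T=[0,1].
\end{equation}
Here $z$ is Gaussian white noise, and the known real blurring function $g$ is
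$1$-periodic and integrable in $t$. This is the continuous
\emph{functional deconvolution} model. Its discrete counterpart consists of
the $n=NM$ observations
\begin{equation}\label{disc}
y(u_l,t_i)=\int_T f(x)g(u_l,t_i-x)\,dx+\varepsilon_{li},
\qquad 1\le l\le M,\quad t_i=i/N,\quad 1\le i\le N,
\end{equation}
with independent standard Gaussian errors. For $a=b$ one has ordinary
deconvolution [see, e.g., Donoho (1995), Johnstone, Kerkyacharian, Picard and
Raimondo (2004) and Chesneau (2008)].

Pensky and Sapatinas (2009), referred to below as PS, obtained minimax lower
bounds over Besov balls (their Theorem~1). They also showed that a block
thresholding estimator attains these bounds, in some cases up to a
logarithmic factor (their Theorem~2). Their lower bounds rest on two quoted
testing lemmas, one for the sparse case and one for the dense case. Their
upper bounds combine a fourth-moment calculation with the
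Cirelson--Ibragimov--Sudakov inequality, and divide the thresholding error
into four sums, two of which are then split further according to the case.

The results were extended by Petsa and Sapatinas (2009) and Pensky and
Sapatinas (2010). The pairing of a moment bound with a deviation bound is
retained in the later work of Navarro, Chesneau, Fadili and Sassi (2013) and
Benhaddou, Kulik, Pensky and Sapatinas (2014). Johnstone and Paul (2014)
obtained exact adaptive rates in a related sequence model with polynomial
ill-posedness. They use a different estimator, two-sided frame bounds and an
oracle inequality for penalized model selection.

Here both theorems of PS are proved from two elementary lemmas. For the lower
bounds, we group the wavelet indices into cells and let each cell carry at
most one spike. Only functions that differ in a single coefficient are ever
compared, so correlations between empirical coefficients play no role. Cells
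of one index give the dense bound, and one large cell gives the sparse bound.
For the upper bounds, we control the error of a block before taking
expectations. One Gaussian integral then disposes of the noise, and all the
regular-smooth rates are read off from one deterministic inequality.

The ingredients have precedents. The Cauchy--Schwarz step in
Lemma~\ref{l:cells} is the one behind the constrained risk inequality of
Brown and Low (1996), and summing two-point bounds over coordinates is the
idea of Assouad (1983). [For coordinatewise bounds under unbalanced priors,
see Butucea, Ndaoud, Stepanova and Tsybakov (2018) and Ndaoud (2018); for
priors with one spike per block, see Johnstone (2019) and Abraham, Castillo
and Roquain (2021).] Block thresholding was studied by Hall, Kerkyacharian
and Picard (1998), and Lemma~\ref{l:block} is a correlated-noise oracle
inequality of the type introduced by Cai (1999). Its pathwise proof adapts a
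device known for scalar thresholding [see Delyon and Juditsky (1996)].
Geometric decay of the risk away from a worst level is used in Donoho,
Johnstone, Kerkyacharian and Picard (1997) and Johnstone and Paul (2014). Our
contribution is the short argument that results from combining these ideas,
and in particular the use of Lemma~\ref{l:cells} for every lower bound.

Section~\ref{sec:est} puts the two models in a common form and recalls the
estimator. Sections~\ref{sec:low} and~\ref{sec:up} state the lower and upper
bounds, and Section~\ref{sec:disc} discusses sampling on a grid. The proofs
are in Section~\ref{sec:proofs}, where the two theorems occupy
Sections~\ref{sec:plow} and~\ref{sec:pup}.

\section{Construction of the wavelet estimator}\label{sec:est}

Let $e_m(t)=e^{2\pi imt}$, write $v_m=\int_T v\,\overline{e_m}$ for Fourier
coefficients, and put $Gv(u,t)=\int_T v(x)g(u,t-x)\,dx$. As in PS, equation
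(2.5), the discrete model is understood in its Fourier form
\[
y_m(u_l)=g_m(u_l)f_m+N^{-1/2}z_{ml},
\]
that is, as $M$ independent white noise channels with noise level $N^{-1/2}$.
[We return to the grid data \eqref{disc} in Section~\ref{sec:disc}.]

In the continuous model, let $\mu$ be Lebesgue measure on $U$, or the unit
mass if $a=b$. In the discrete model, let $\mu$ give mass $1/M$ to each
channel. Denote the inner product of $L^2(\mu\times dt)$ by
$\langle\cdot,\cdot\rangle_\mu$. In both models the data are
\begin{equation}\label{model}
y(h)=\langle Gf,h\rangle_\mu+n^{-1/2}z(h),
\end{equation}
where $z$ is a centered Gaussian process with
$\EE z(h)z(h')=\langle h,h'\rangle_\mu$. It is enough to let $h$ range over
the real elements of $L^2(\mu\times dt)$ that are trigonometric polynomials
in $t$. The kernel enters through the finite quantities
\[
\tau(m)=\int|g_m(u)|^2\,d\mu(u),
\]
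called $\tau_1(m)$ in PS. For a real trigonometric polynomial $v$, the
likelihood ratio of the Gaussian shift from $f$ to $f+v$ is, under $\PP_f$,
$\Lambda=\exp\{\sqrt n\,z(Gv)-n\|Gv\|_\mu^2/2\}$. Hence
\begin{equation}\label{lr}
\EE_f\Lambda^2=\exp\{n\|Gv\|_\mu^2\},\qquad\text{where}\quad
\|Gv\|_\mu^2=\sum_m\tau(m)|v_m|^2 .
\end{equation}

When $\tau>0$, associate with $v$ the real function
$v^\sharp(u,t)=\sum_m\tau(m)^{-1}g_m(u)v_me_m(t)$, in the manner of the
vaguelettes of Donoho (1995). By Parseval's identity, $y(v^\sharp)$ is
Gaussian with
\begin{equation}\label{var}
\EE\,y(v^\sharp)=\langle f,v\rangle,\qquad
\operatorname{Var}y(v^\sharp)=\frac1n\sum_m\frac{|v_m|^2}{\tau(m)} .
\end{equation}

Let $\varphi_{jk}$ and $\psi_{jk}=\psi_{j0}(\cdot-k2^{-j})$, $0\le k<2^j$, be
the periodized Meyer scaling functions and wavelets [see Meyer (1992)]. For
each $j_0\ge0$, the $\varphi_{j_0k}$ and the $\psi_{jk}$ with $j\ge j_0$ form
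a real orthonormal basis of $L^2(T)$. The frequencies of $\varphi_{jk}$
satisfy $|m|\le2^{j+1}/3$, and those of $\psi_{jk}$ lie in
\begin{equation}\label{band}
C_j=\{m\in\ZZ:\ 2^j/3\le|m|\le2^{j+2}/3\}.
\end{equation}
The coefficients $a_{jk}=\langle f,\varphi_{jk}\rangle$ and
$b_{jk}=\langle f,\psi_{jk}\rangle$ are estimated by
$\hat a_{jk}=y(\varphi_{jk}^\sharp)$ and $\hat b_{jk}=y(\psi_{jk}^\sharp)$.
These are the empirical coefficients of PS, since
$y(v^\sharp)=\sum_m\hat f_m\overline{v_m}$ with
$\hat f_m=\tau(m)^{-1}\int\overline{g_m}\,y_m\,d\mu$.

Cut each level into consecutive blocks $U_{jr}$ of length $\ln n$, the last
one possibly shorter. Put $B_{jr}=\sum_{k\in U_{jr}}b_{jk}^2$ and
$\hat B_{jr}=\sum_{k\in U_{jr}}\hat b_{jk}^2$. The estimator of PS is
\begin{equation}\label{est}
\hf=\sum_k\hat a_{j_0k}\varphi_{j_0k}
+\sum_{j=j_0}^{J-1}\sum_r\II(\hat B_{jr}\ge\lambda_j)
\sum_{k\in U_{jr}}\hat b_{jk}\psi_{jk},
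\end{equation}
with $j_0$, $J$ and $\lambda_j$ specified in Section~\ref{sec:up}. The block
length, $j_0$ and $J$ may each be rounded to either neighboring integer.

Throughout, $n$ is large and $\epsilon=n^{-1}\ln n$. The letter $C$ stands
for positive constants that do not depend on $n$, $j$ or the member $f$ of
the Besov ball. We write $x\asymp y$ if $x/y$ lies between two such
constants.

\section{Minimax lower bounds over Besov balls}\label{sec:low}

For $1\le p,q\le\infty$, let $p'=\min(p,2)$, $s'=s+1/2-1/p$ and
$s^*=s+1/2-1/p'=\min(s,s')$. With $b_j=(b_{jk})_k$ and
$\omega_j=2^{js'}\|b_j\|_p$, the Besov ball of radius $A>0$ is
\[
\Ball=\{f:\ |a_{00}|+\|(\omega_j)_{j\ge0}\|_q\le A\}.
\]
(Any other fixed primary level would serve equally well.) The minimax risk
over a set $\Omega$ is
$R_n(\Omega)=\inf_{\tilde f}\sup_{f\in\Omega}\EE_f\|\tilde f-f\|^2$, where
$\tilde f$ ranges over all estimators.

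Fix $\nu\in\RR$, $\alpha\ge0$ and $\beta>0$, with $\nu>0$ if $\alpha=0$. The
lower bounds require that, for a constant $K_1>0$,
\begin{equation}\label{cond1}
\tau(m)\le K_1|m|^{-2\nu}\exp(-\alpha|m|^\beta).
\end{equation}
[Here and in \eqref{cond2}, $|m|$ is read as $1$ when $m=0$, and the
constants do not depend on $M$ or on the points $u_l$.] The convolution is
\emph{regular-smooth} if $\alpha=0$ and \emph{super-smooth} if $\alpha>0$.
For $\alpha=0$, set
\[
\delta=\nu(2-p')-p's^* .
\]
Then $\delta<0$ is the dense case $\nu(2-p)<ps^*$ of PS, and $\delta\ge0$ is
their sparse case, which can occur only for $p<2$.

\begin{theorem}[PS, Theorem 1]\label{th:low}
Let $1\le p,q\le\infty$, $s>\max(0,1/p-1/2)$ and $A>0$. If \eqref{cond1}
holds, then
\[
R_n(\Ball)\ge
\begin{cases}
Cn^{-2s/(2s+2\nu+1)},&\alpha=0,\ \delta<0,\\
C(\ln n/n)^{s^*/(s^*+\nu)},&\alpha=0,\ \delta\ge0,\\
C(\ln n)^{-2s^*/\beta},&\alpha>0.
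\end{cases}
\]
\end{theorem}

At the boundary between the two cases, the same method gives more.

\begin{proposition}\label{p:crit}
Under the assumptions of Theorem~\ref{th:low}, if $\alpha=0$, $\delta=0$ and
$p<q$, then
\[
R_n(\Ball)\ge C(\ln n/n)^{s^*/(s^*+\nu)}(\ln n)^{1-p/q}.
\]
\end{proposition}

\begin{remark}
The factor $(\ln n)^{1-p/q}$ is absent from the lower bound of PS. It is
known in sequence models [see Donoho, Johnstone, Kerkyacharian and Picard
(1997) and Johnstone and Paul (2014)].
\end{remark}

\section{Minimax upper bounds over Besov balls}\label{sec:up}

The upper bounds require that, for a constant $K_2>0$,
\begin{equation}\label{cond2}
\tau(m)\ge K_2|m|^{-2\nu}\exp(-\alpha|m|^\beta).
\end{equation}
The tuning parameters are those of PS:
\begin{align}
&2^{j_0}=\ln n,\qquad 2^J=n^{1/(2\nu+1)},\qquad
\lambda_j=d\,n^{-1}2^{2\nu j}\ln n,&&\text{if }\alpha=0,\label{tune0}\\
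&2^{j_0}=2^J=\frac{3}{8\pi}\Bigl(\frac{\ln n}{2\alpha}\Bigr)^{1/\beta},
&&\text{if }\alpha>0.\label{tune1}
\end{align}
In \eqref{tune0} we take $d\ge9c_1$, where $c_1$ is any constant such that
$1/\tau(m)\le c_12^{2\nu j}$ for $m\in C_j$ and $j\ge j_0$. For instance,
$c_1=(4/3)^{2\nu}/K_2$ will do.

The effect of thresholding is described by the following lemma.

\begin{lemma}\label{l:block}
Let $n\ge3$, and let $\xi$ be a centered Gaussian vector in $\RR^\ell$,
$\ell\le1+\ln n$, whose covariance matrix has all eigenvalues at most
$\sigma^2$. For $\theta\in\RR^\ell$ and $\lambda\ge9\sigma^2\ln n$, put
$\hat\theta=(\theta+\xi)\,\II(\|\theta+\xi\|^2\ge\lambda)$. Then, with an
absolute constant $C$,
\[
\EE\|\hat\theta-\theta\|^2\le144\min(\|\theta\|^2,\lambda)+C\sigma^2/n .
\]
\end{lemma}

Define
\[
\varrho=
\begin{cases}
\dfrac{(2\nu+1)(2-p')}{p'(2s+2\nu+1)},&\delta<0,\\[2mm]
(1-p/q)_+,&\delta=0,\\
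0,&\delta>0.
\end{cases}
\]

\begin{theorem}[PS, Theorem 2]\label{th:up}
Let $1\le p,q\le\infty$, $s>1/p'$ and $A>0$. If \eqref{cond2} holds, then the
estimator \eqref{est}, tuned as above, satisfies
\[
\sup_{f\in\Ball}\EE\|\hf-f\|^2\le
\begin{cases}
Cn^{-2s/(2s+2\nu+1)}(\ln n)^\varrho,&\alpha=0,\ \delta<0,\\
C(\ln n/n)^{s^*/(s^*+\nu)}(\ln n)^\varrho,&\alpha=0,\ \delta\ge0,\\
C(\ln n)^{-2s^*/\beta},&\alpha>0.
\end{cases}
\]
\end{theorem}

\begin{remark}
In PS the requirement on $d$ appears in the proof. It reads
$d\ge c_1(1+\sqrt{2\vartheta})^2$ for a certain $\vartheta\ge2$, with $c_1$
playing the same role as here, and so it implies $d\ge9c_1$. Their
fourth-moment bound also invokes \eqref{cond1}. The proof below uses
\eqref{cond2} alone.
\end{remark}

\begin{remark}
If both \eqref{cond1} and \eqref{cond2} hold, Proposition~\ref{p:crit} shows
that $\hf$ attains the exact minimax rate on the whole boundary $\delta=0$.
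The lower and upper bounds then differ in order only when $\alpha=0$,
$\delta<0$ and $p<2$.
\end{remark}

\section{Discussion: the discrete model and its Fourier form}\label{sec:disc}

In passing from \eqref{disc} to the Fourier form, PS identify discrete
Fourier coefficients with integral ones. For the grid data themselves, the
upper bounds need some condition on $N$. Indeed, if $g$ is even in $t$, the
functions $\pm c\sin(2\pi Nt)$ give the same law to \eqref{disc}. Hence no
estimator is uniformly consistent when $N$ is fixed and $M\to\infty$. The
next statement, which is not needed for the two theorems, carries them over
to the grid.

\begin{proposition}\label{p:grid}
Suppose that the data are \eqref{disc}, and compute \eqref{est} with
$y(h)=n^{-1}\sum_{l,i}y(u_l,t_i)h(u_l,t_i)$. Then Theorem~\ref{th:low} and
Proposition~\ref{p:crit} hold for all $M$ and $N$. Theorem~\ref{th:up} holds
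in each of the following situations:
\begin{itemize}
\item[\textup{(a)}] $M$ and the points $u_l$ are fixed;
\item[\textup{(b)}] $N>2^{J+2}/3$, and \eqref{cond1} holds as well as
\eqref{cond2}.
\end{itemize}
\end{proposition}

The inequality in (b) just ensures that the frequencies used by the estimator
lie below $N/2$.

\section{Proofs}\label{sec:proofs}

\subsection{Lower bounds}\label{sec:plow}

\begin{lemma}\label{l:cells}
Let $I_1,\dots,I_D$ be disjoint, finite, nonempty sets (cells) of wavelet
indices $i=(j,k)$. Let $\gamma_1,\dots,\gamma_D>0$ satisfy
\begin{equation}\label{hyp}
n\gamma_r^2\|G\psi_i\|_\mu^2\le1+\ln|I_r|\qquad\text{for all }i\in I_r .
\end{equation}
Let $\Omega$ consist of the sums $v_1+\dots+v_D$ with
$v_r\in\{0\}\cup\{\gamma_r\psi_i:i\in I_r\}$. Then
$R_n(\Omega)\ge\frac18\sum_r\gamma_r^2$.
\end{lemma}

\begin{proof}
Fix an estimator $\tilde f$ and put
$\rho_i(f)=\EE_f\langle\tilde f-f,\psi_i\rangle^2$. Given $f$ and $i\in I_r$,
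let $f'=f+\gamma_r\psi_i$, $\Lambda=d\PP_{f'}/d\PP_f$ and
$X=\langle\tilde f-f,\psi_i\rangle$. By \eqref{lr} and \eqref{hyp},
$\EE_f\Lambda^2\le e|I_r|$. The Cauchy--Schwarz inequality therefore gives
\[
\gamma_r\le\EE_f(\Lambda|X|)+\EE_{f'}|X-\gamma_r|
\le\sqrt{e|I_r|\rho_i(f)}+\sqrt{\rho_i(f')}.
\]
Since $e+1<4$, it follows that
\begin{equation}\label{two}
|I_r|\,\rho_i(f)+\rho_i(f+\gamma_r\psi_i)\ge\gamma_r^2/4 .
\end{equation}

Now draw the $v_r$ independently. Take $v_r=0$ with probability $1/2$, and
$v_r=\gamma_r\psi_i$ with probability $1/(2|I_r|)$ for each $i\in I_r$. Put
$F=\sum_rv_r$ and $F_r=F-v_r$, and let $\mathsf E$ denote the average over
this draw. For $i\in I_r$, keep only the outcomes $v_r=0$ and
$v_r=\gamma_r\psi_i$. As $F_r$ is independent of $v_r$, \eqref{two} yields
\[
\mathsf E\rho_i(F)\ge
\mathsf E\Bigl[\frac{\rho_i(F_r)}{2}
+\frac{\rho_i(F_r+\gamma_r\psi_i)}{2|I_r|}\Bigr]
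\ge\frac{\gamma_r^2}{8|I_r|}.
\]
Sum over $i\in I_r$ and over $r$. By Bessel's inequality, the sum of the
left-hand sides is at most $\max_{f\in\Omega}\EE_f\|\tilde f-f\|^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:low}]
By \eqref{lr}, \eqref{band} and \eqref{cond1},
\begin{equation}\label{wj}
\|G\psi_{jk}\|_\mu^2\le w_j:=C2^{-2\nu j}\exp\{-\alpha(2^j/3)^\beta\}.
\end{equation}
We apply Lemma~\ref{l:cells} to a single level $j\ge1$ in two ways, with all
$\gamma_r$ equal to a common $\gamma$.

\emph{Dense case.} Take $2^j$ cells of one index each, and
$\gamma^2=\min\{A^22^{-j(2s+1)},1/(nw_j)\}$. On $\Omega$ we have
$\omega_j\le2^{j(s+1/2)}\gamma\le A$, so $\Omega\subset\Ball$ and
\begin{equation}\label{dense}
R_n(\Ball)\ge\tfrac18\min\{A^22^{-2js},\ 2^j/(nw_j)\}.
\end{equation}

\emph{Sparse case.} Take one cell of $2^j$ indices, and
$\gamma^2=\min\{A^22^{-2js'},j\ln2/(nw_j)\}$. On $\Omega$ we have
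$\omega_j\le2^{js'}\gamma\le A$, so
\begin{equation}\label{sparse}
R_n(\Ball)\ge\tfrac18\min\{A^22^{-2js'},\ j\ln2/(nw_j)\}.
\end{equation}

If $\alpha=0$, choose $2^j\asymp n^{1/(2s+2\nu+1)}$ in \eqref{dense} and
$2^j\asymp(n/\ln n)^{1/(2s'+2\nu)}$ in \eqref{sparse}. This gives the first
two bounds, because $s'=s^*$ when $\delta\ge0$. If $\alpha>0$, choose the
least $j$ with $\alpha(2^j/3)^\beta\ge2\ln n$. Then
$2^j\asymp(\ln n)^{1/\beta}$ and $nw_j\to0$, so both minima equal their first
entries. Since $\min(s,s')=s^*$, the third bound follows.
\end{proof}

\subsection{Upper bounds}\label{sec:pup}

\begin{proof}[Proof of Lemma~\ref{l:block}]
Thresholding moves a vector by at most $\sqrt\lambda$, so the error
$E=\|\hat\theta-\theta\|$ satisfies $E\le\|\xi\|+\sqrt\lambda$. There are
three possibilities.
\begin{itemize}
\item If $\|\xi\|>\frac56\sqrt\lambda$, then $E\le3\|\xi\|$ and
$\|\xi\|^2>6\sigma^2\ln n$.
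\item If $\|\xi\|\le\frac56\sqrt\lambda$ and
$\|\theta\|<\frac16\sqrt\lambda$, then $\hat\theta=0$ and
$E=\min(\|\theta\|,\sqrt\lambda)$.
\item Otherwise, $E\le2\sqrt\lambda\le12\min(\|\theta\|,\sqrt\lambda)$.
\end{itemize}
With $X=\|\xi\|^2/\sigma^2$ and $t=6\ln n$, we thus have
\[
E^2\le144\min(\|\theta\|^2,\lambda)+9\sigma^2X\,\II(X>t).
\]
In principal axes, $X$ is a sum of $\ell$ independent $\chi^2_1$ variables
with weights in $[0,1]$. Hence $\EE e^{X/4}\le2^{\ell/2}$. Since $xe^{-x/4}$
decreases for $x\ge4$,
\[
\EE[X\,\II(X>t)]\le te^{-t/4}2^{\ell/2}
\le6\sqrt2\,n^{-(3-\ln2)/2}\ln n\le C/n.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:up}]
When $\alpha=0$, apply \eqref{var} to $v=\sum_kx_k\psi_{jk}$ with
$\sum_kx_k^2=1$. It shows that the covariance matrix of the Gaussian vector
$(\hat b_{jk}-b_{jk})_k$ has eigenvalues at most
$\sigma_j^2=c_1n^{-1}2^{2\nu j}$. So Lemma~\ref{l:block} applies to every
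block, and its remainders add up to at most
$Cn^{-1}\sum_{j<J}2^j\sigma_j^2\le C/n$. When $\alpha>0$ there are no blocks.
In both cases, orthonormality and \eqref{var} give, for every $f\in L^2(T)$,
\begin{equation}\label{risk}
\EE\|\hf-f\|^2\le V_n+\sum_{j\ge J}\|b_j\|_2^2
+144\sum_{j=j_0}^{J-1}S_j+\frac Cn,
\end{equation}
where
\[
V_n=\frac{2^{j_0}}{n}\max_{|m|\le2^{j_0+1}/3}\frac1{\tau(m)},
\qquad S_j=\sum_r\min(B_{jr},\lambda_j).
\]
For $f\in\Ball$ we have, using H\"older's inequality if $p>2$,
\begin{equation}\label{besov}
\|b_j\|_2\le\|b_j\|_{p'}\le\omega_j2^{-js^*},\qquad
\omega_j\le\|\omega\|_q\le A .
\end{equation}
In particular, the second term of \eqref{risk} is at most $C2^{-2Js^*}$.

Let $\alpha>0$. By \eqref{tune1}, $\exp(\alpha|m|^\beta)\le\sqrt n$ for the
frequencies in $V_n$. Hence $V_n\le Cn^{-1/2}(\ln n)^{(2|\nu|+1)/\beta}$,
while $2^{-2Js^*}\asymp(\ln n)^{-2s^*/\beta}$. This proves the third bound.

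Let $\alpha=0$. For $p>2$, both \eqref{besov} and the asserted bound are the
same as for $p=2$, so we may assume that $p\le2$. The terms $C/n$ and
$V_n\le Cn^{-1}(\ln n)^{2\nu+1}$ are negligible. Since $2s^*>1$, we have
$2^{-2Js^*}\le Cn^{-s^*/(s^*+\nu)}$. This is within the asserted bound for
$\delta\ge0$, and also for $\delta<0$, because
\[
\frac{s^*}{s^*+\nu}-\frac{2s}{2s+2\nu+1}
=\frac{-\delta}{p(s^*+\nu)(2s+2\nu+1)} .
\]

It remains to sum the $S_j$. Bound $\min(B_{jr},\lambda_j)$ in turn by
$\lambda_j$, by $\lambda_j^{1-p/2}B_{jr}^{p/2}$ and by $B_{jr}$. A level
$j\ge j_0$ has at most $C2^j/\ln n$ blocks, and
$\sum_rB_{jr}^{p/2}\le\|b_j\|_p^p$. So \eqref{besov} gives
\begin{equation}\label{three}
S_j\le C\min\bigl\{n^{-1}2^{(2\nu+1)j},\ \
\epsilon^{1-p/2}\omega_j^p\,2^{\delta j},\ \ 2^{-2s^*j}\bigr\}.
\end{equation}
For positive $x,y,\eta,\zeta$, summing a geometric series on each side of the
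crossing point shows that
\begin{equation}\label{cross}
\sum_{j\in\ZZ}\min(x2^{\eta j},y2^{-\zeta j})
\le C_{\eta,\zeta}\;x\,(y/x)^{\eta/(\eta+\zeta)} .
\end{equation}

If $\delta<0$, apply \eqref{cross} to the first two entries of \eqref{three},
using $\omega_j\le A$. Here $\eta+\zeta=2\nu+1-\delta=p(2s+2\nu+1)/2$ and
$y/x=n\epsilon^{1-p/2}$, so
\[
\sum_jS_j\le Cn^{-1}\bigl(n(\ln n)^{(2-p)/p}\bigr)^{(2\nu+1)/(2s+2\nu+1)}
=Cn^{-2s/(2s+2\nu+1)}(\ln n)^\varrho .
\]
If $\delta>0$, apply it to the last two entries. Here
$\eta+\zeta=\delta+2s^*=(2-p)(s^*+\nu)$, so
\[
\sum_jS_j\le C\bigl(\epsilon^{1-p/2}\bigr)^{2s^*/(\delta+2s^*)}
=C\epsilon^{s^*/(s^*+\nu)} .
\]
If $\delta=0$, then $1-p/2=s^*/(s^*+\nu)$. The middle entry and H\"older's
inequality give
\[
\sum_jS_j\le C\epsilon^{1-p/2}\sum_{j<J}\omega_j^p
\le C\epsilon^{s^*/(s^*+\nu)}J^{(1-p/q)_+}.
\]
As $J\le C\ln n$, the proof is complete.
\end{proof}

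\subsection{The boundary case and the grid data}

\begin{proof}[Proof of Proposition~\ref{p:crit}]
Here $s'=s^*$ and $p(s'+\nu)=2\nu$. Choose an integer $j_1$ with
$2^{2\nu j_1}\asymp\epsilon^{-p/2}(\ln n)^{-p/q}$, and consider the levels
$4\nu j_1/(4\nu+1)\le j\le j_1$. Each such $j$ is of order $\ln n$, and so is
the number of these levels. At level $j$, take
$D_j=\lfloor2^{2\nu(j_1-j)}\rfloor$ disjoint cells of
$\lfloor2^{j/2-1}\rfloor$ indices each. This is possible since
$D_j\le2^{j/2}$. Give these cells the height $\gamma_j$ defined by
$\gamma_j^2=c\,\epsilon\,2^{2\nu j}$.

By \eqref{wj}, $n\gamma_j^2w_j\le Cc\ln n$, so \eqref{hyp} holds for a small
constant $c$. On $\Omega$,
\[
\omega_j^p\le2^{jps'}D_j\gamma_j^p\le(c\epsilon)^{p/2}2^{2\nu j_1}
\le Cc^{p/2}(\ln n)^{-p/q}.
\]
Thus $\|\omega\|_q\le C\sqrt c\le A$ for small $c$. Lemma~\ref{l:cells} now
gives
\[
R_n(\Ball)\ge\tfrac18\sum_jD_j\gamma_j^2
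\asymp\epsilon\,2^{2\nu j_1}\ln n
\asymp\epsilon^{1-p/2}(\ln n)^{1-p/q},
\]
and $1-p/2=s^*/(s^*+\nu)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:grid}]
\emph{Lower bounds.} For the data \eqref{disc}, the first identity in
\eqref{lr} holds with $\|h\|_\mu^2$ replaced by
$\|h\|_n^2=n^{-1}\sum_{l,i}h(u_l,t_i)^2$. Hence so does
Lemma~\ref{l:cells}. A residue class modulo $2^j$ meets $C_j$ in at most
three points. So a trigonometric polynomial $P$ with frequencies in $C_j$
satisfies, for every $t$,
\[
2^{-j}\sum_{k=0}^{2^j-1}|P(t-k2^{-j})|^2
=\sum_{r=0}^{2^j-1}\Bigl|\sum_{m\equiv r\ (\mathrm{mod}\ 2^j)}P_me_m(t)\Bigr|^2
\le3\|P\|^2 .
\]
Taking $P=G\psi_{j0}(u_l,\cdot)$ and averaging over the grid, we get
$2^{-j}\sum_k\|G\psi_{jk}\|_n^2\le3w_j$. Therefore at least $2^{j-1}$ indices
at level $j$ satisfy $\|G\psi_{jk}\|_n^2\le6w_j$. Form the cells from
$2^{j-1}$ such indices. This changes only the constants in \eqref{dense} and
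\eqref{sparse}, and the proof of Proposition~\ref{p:crit} uses no more than
$2^{j-1}$ indices per level.

\emph{Upper bounds.} The estimator uses only frequencies
$|m|\le m_J:=2^{J+1}/3$, and $m_J<N/2$ in both (a) and (b). By \eqref{band}
and \eqref{besov}, $\sum_{|m|>x}|f_m|^2\le Cx^{-2s^*}$ for $x\ge1$. Fix
$s_0\in(1/2,s^*)$. Summing over dyadic ranges gives
\begin{equation}\label{tail}
\sum_{|m|>N/2}|m|^{2s_0}|f_m|^2\le CN^{2s_0-2s^*}.
\end{equation}
In particular, the Fourier series of $f$ converges absolutely.

Let $v$ have frequencies $|m|\le m_J$. By discrete orthogonality,
$y(v^\sharp)$ has the variance given in \eqref{var} and the mean
$\langle f+\Delta,v\rangle$, where
\[
\Delta_m=\frac{\II(|m|\le m_J)}{\tau(m)}
\sum_{k\ne0}f_{m+kN}\int g_{m+kN}\,\overline{g_m}\,d\mu .
\]
Thus $\hf$ has the same law as in model \eqref{model} with response
$f+\Delta$. Replacing $f$ by $f+\Delta$ at most doubles the right-hand side
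of \eqref{risk} and adds $C\|\Delta\|^2$ to it. By the triangle inequality,
it therefore suffices to show that $\|\Delta\|^2\le C2^{-2Js^*}$.

Put $\kappa=\sup\{\tau(m')/\tau(m):|m|\le m_J<|m'|\}$. For $|m|\le m_J$ we
have $\sum_{k\ne0}|m+kN|^{-2s_0}\le CN^{-2s_0}$. The Cauchy--Schwarz
inequality, first in $u$ and then in $k$, together with \eqref{tail}, gives
\[
\|\Delta\|^2\le\kappa\sum_{|m|\le m_J}\Bigl(\sum_{k\ne0}|f_{m+kN}|\Bigr)^2
\le C\kappa N^{-2s^*}.
\]
In case (b), $\kappa\le C$, since $x^{-2\nu}\exp(-\alpha x^\beta)$ is
positive, continuous and eventually decreasing on $[1,\infty)$. The claim
follows from $N>2^J$. In case (a), $\tau$ is bounded and $N\asymp n$. If
$\alpha=0$, then $\kappa\le C2^{2\nu J}$ and $N\asymp2^{(2\nu+1)J}$. If
$\alpha>0$, then $\kappa\le C\sqrt n\,(\ln n)^{2|\nu|/\beta}$. Either way,
$2s^*>1$ gives $\kappa N^{-2s^*}\le C2^{-2Js^*}$.
\end{proof}

\section*{References}
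\begin{list}{}{\setlength{\leftmargin}{1.5em}\setlength{\itemindent}{-1.5em}
\setlength{\itemsep}{1pt}\setlength{\parsep}{0pt}}
\small
\item Abraham, K., Castillo, I. and Roquain, E. (2021). Sharp multiple
testing boundary for sparse sequences. arXiv:2109.13601.

\item Assouad, P. (1983). Deux remarques sur l'estimation.
\emph{C. R. Acad. Sci. Paris S\'er. I Math.} \textbf{296} 1021--1024.

\item Benhaddou, R., Kulik, R., Pensky, M. and Sapatinas, T. (2014).
Multichannel deconvolution with long-range dependence: A minimax study.
\emph{J. Statist. Plann. Inference} \textbf{148} 1--19.

\item Brown, L. D. and Low, M. G. (1996). A constrained risk inequality with
applications to nonparametric functional estimation. \emph{Ann. Statist.}
\textbf{24} 2524--2535.

\item Butucea, C., Ndaoud, M., Stepanova, N. A. and Tsybakov, A. B. (2018).
Variable selection with Hamming loss. \emph{Ann. Statist.} \textbf{46}
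1837--1875.

\item Cai, T. T. (1999). Adaptive wavelet estimation: A block thresholding
and oracle inequality approach. \emph{Ann. Statist.} \textbf{27} 898--924.

\item Chesneau, C. (2008). Wavelet estimation via block thresholding: A
minimax study under $L^p$ risk. \emph{Statist. Sinica} \textbf{18}
1007--1024.

\item Delyon, B. and Juditsky, A. (1996). On minimax wavelet estimators.
\emph{Appl. Comput. Harmon. Anal.} \textbf{3} 215--228.

\item Donoho, D. L. (1995). Nonlinear solution of linear inverse problems by
wavelet--vaguelette decomposition. \emph{Appl. Comput. Harmon. Anal.}
\textbf{2} 101--126.

\item Donoho, D. L., Johnstone, I. M., Kerkyacharian, G. and Picard, D.
(1997). Universal near minimaxity of wavelet shrinkage. In \emph{Festschrift
for Lucien Le Cam} 183--218. Springer, New York.

\item Hall, P., Kerkyacharian, G. and Picard, D. (1998). Block threshold
rules for curve estimation using kernel and wavelet methods. \emph{Ann.
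Statist.} \textbf{26} 922--942.

\item Johnstone, I. M. (2019). \emph{Gaussian Estimation: Sequence and
Wavelet Models}. Book draft, Stanford University.

\item Johnstone, I. M., Kerkyacharian, G., Picard, D. and Raimondo, M.
(2004). Wavelet deconvolution in a periodic setting. \emph{J. Roy. Statist.
Soc. Ser. B} \textbf{66} 547--573.

\item Johnstone, I. M. and Paul, D. (2014). Adaptation in some linear inverse
problems. \emph{Stat} \textbf{3} 187--199. arXiv:1310.7149.

\item Meyer, Y. (1992). \emph{Wavelets and Operators}. Cambridge Univ. Press.

\item Navarro, F., Chesneau, C., Fadili, J. and Sassi, T. (2013). Block
thresholding for wavelet-based estimation of function derivatives from a
heteroscedastic multichannel convolution model. \emph{Electron. J. Stat.}
\textbf{7} 428--453.

\item Ndaoud, M. (2018). Interplay of minimax estimation and minimax support
recovery under sparsity. arXiv:1810.05478.

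\item Pensky, M. and Sapatinas, T. (2009). Functional deconvolution in a
periodic setting: Uniform case. \emph{Ann. Statist.} \textbf{37} 73--104.
arXiv:math/0703903.

\item Pensky, M. and Sapatinas, T. (2010). On convergence rates equivalency
and sampling strategies in functional deconvolution models. \emph{Ann.
Statist.} \textbf{38} 1793--1844.

\item Petsa, A. and Sapatinas, T. (2009). Minimax convergence rates under the
$L^p$-risk in the functional deconvolution model. \emph{Statist. Probab.
Lett.} \textbf{79} 1568--1576.
\end{list}

\end{document}
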